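\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uz}{\underline{\zeta}}

\begin{document}

\title{Abbes--Saito ramification beyond the level of truncation}
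\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_1$ and $K_2$ be complete discrete valuation fields with arbitrary residue fields of characteristic $p>0$, and let $e$ be the smaller of their absolute ramification indices. Hattori compared their ramification up to level $m$ when their valuation rings agree modulo the $m$-th powers of the maximal ideals and $m\leq e$. We remove the condition on $m$ and go past level $m$. Congruent extensions of degree $n$ have the same ramification up to level $mn/(n-1)$. The absolute Galois groups, with both Abbes--Saito filtrations, agree up to level $\max(m,e)+e/(p-1)$. For the log filtration we prove the converse, which determines the exact level of agreement for every pair of fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $K$, $K_1$ and $K_2$ are complete discrete valuation fields whose residue fields have characteristic $p>0$ and may be imperfect. Their normalized valuations are denoted by $v$, and $v$ is never renormalized on an extension. In any valued field we put $\fm^r=\{x\mid v(x)\geq r\}$ and $U^r=1+\fm^r$. We write $e(K)=v(p)$, which may be infinite, and $e=\min_i e(K_i)$. The fields $K_1$ and $K_2$ are called \emph{$m$-close} if $\cO_{K_1}/\fm^m\simeq\cO_{K_2}/\fm^m$. For a rational number $j>0$, let $G_K^j$ and $G^j_{K,\log}$ be the non-log and log ramification subgroups of the absolute Galois group $G_K$, defined by Abbes and Saito (\cite{AS1}).

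For perfect residue fields, Deligne (\cite{De}) showed that $m$-close fields have the same Galois groups modulo the $m$-th ramification subgroups. Hiranouchi and Taguchi (\cite{HT1}) asked for a version with imperfect residue fields, and their preprint \cite{HT2} announces an equivalence at level $m$. Hattori treated the case $m\leq e$ by means of perfectoid spaces. He proved that, for extensions $L_i/K_i$ which are congruent modulo $\fm^m$, the property of having ramification bounded by $j$ passes from one to the other if $j\leq m$, and the log property does so if $j\leq m-2$ (\cite[Theorem 1.1]{Ha}). He deduced that $G_{K_1}/G^j_{K_1}\simeq G_{K_2}/G^j_{K_2}$ for $j\leq e$ when the residue fields are isomorphic (\cite[Theorem 1.2]{Ha}).

In these results $j$ does not exceed the level of truncation. We show that a truncation controls more than this. Our first theorem strengthens \cite[Theorem 1.1]{Ha}.

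\begin{thm}[Theorem \ref{congr}]\label{main1}
Let $m$ be any positive integer. Let $L_1/K_1$ and $L_2/K_2$ be extensions of degree $n>1$, with compatible ring isomorphisms $\cO_{K_1}/\fm^m\simeq\cO_{K_2}/\fm^m$ and $\cO_{L_1}/\fm^m\simeq\cO_{L_2}/\fm^m$.
\begin{enumerate}
\item If $j\leq mn/(n-1)$, then either both extensions have ramification bounded by $j$, or neither has.
\item If $j\leq (m-1)n/(n-1)$, the same holds for log ramification.
\end{enumerate}
\end{thm}

The bound in (1) is optimal for every $m$ when $n$ is a power of $p$ (Remark \ref{sharp}). It tends to $m$ as $n$ grows. Nevertheless, the Galois groups agree in a larger range.

\begin{thm}[Section \ref{secGal}]\label{main2}
Suppose that $K_1$ and $K_2$ are $m$-close and $e<\infty$. Put $J=\max(m,e)+e/(p-1)$. There is an isomorphism of profinite groups
\[
\Theta:G_{K_1}/G^J_{K_1,\log}\simeq G_{K_2}/G^J_{K_2,\log}
\]
which carries $G^j_{K_1}$ to $G^j_{K_2}$ and $G^j_{K_1,\log}$ to $G^j_{K_2,\log}$ for all $0<j\leq J$.
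\end{thm}

In particular, the range $j\leq e$ of \cite[Theorem 1.2 (2)]{Ha} becomes $j\leq pe/(p-1)$. Our main result is that Theorem \ref{main2} is exact for every pair of fields.

\begin{thm}[Section \ref{secconv}]\label{main3}
Let $j$ be a positive rational number and put $m=\max(1,\lceil j-e/(p-1)\rceil)$. With no assumption on the residue fields, the following are equivalent.
\begin{enumerate}
\item $K_1$ and $K_2$ are $m$-close.
\item There is an isomorphism $G_{K_1}/G^j_{K_1,\log}\simeq G_{K_2}/G^j_{K_2,\log}$ of profinite groups which preserves the log ramification filtrations.
\end{enumerate}
\end{thm}

The converse direction concerns the log filtration. We do not determine the exact range for the non-log filtration alone.

For perfect residue fields and $m\leq e$, Theorem \ref{main2} follows from the theory of fields of norms (\cite{Wi}) applied to $K(\pi^{1/p^\infty})$; see \cite[Section 5.7]{Ki}. Theorem \ref{main3} is a finite level counterpart of the theorems of Mochizuki (\cite{Mo}) and Abrashkin (\cite{Ab2}), which recover a local field with finite residue field from its whole filtered Galois group.

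We sketch the proofs. Following \cite{Ha}, we compare tubular neighborhoods through a tilt, but we view the completed algebraic closures of $K_1$ and $K_2$ as two untilts of one field. This removes the condition $m\leq e$, and a rescaling gives Theorem \ref{main1}. For Theorem \ref{main2}, we adjoin $p$-th roots of a uniformizer and of a $p$-basis. All remaining equations become smooth, so they are needed only modulo $\fm^m$, while the conditions $v(Y^p-b)\geq j$ can be read modulo $\fm^m$ for $j\leq J$.

For the converse, neither local class field theory nor a Herbrand function is available. We recover a short truncation of the valuation ring from the ramification of cup products; the use of class two extensions for such a purpose is due to Abrashkin (\cite{Ab2}). We then find a cofinal family of extensions which do have Herbrand functions and which can be recognized in the Galois group. This gives an equivariant isomorphism between short truncations of very large fields. Raising to a high $p$-power leaves one obstruction, the distance between two untilts. We bound it by extending Le Borgne's form of the Ax--Sen--Tate theorem (\cite{LB}).

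\section{Comparison of geometric connected components}\label{seccomp}

\subsection{A common tilt}\label{tilt}

Fix an isomorphism $\cO_{K_1}/\fm^m\simeq\cO_{K_2}/\fm^m$. Call this ring $A$ and its residue field $k$. Let $C(k)$ be a Cohen ring and $\fS=C(k)[[u]]$. By formal smoothness, there are surjections $\fS\to\cO_{K_i}$ which agree in $A$ and send $u$ to uniformizers, both denoted by $\pi$. Their kernels are generated by $\xi_i=p-u^{e(K_i)}h_i$ with a unit $h_i$, or by $\xi_i=p$. We have $(\xi_1,u^m)=(\xi_2,u^m)$. If $e<\infty$, then also $(\xi_i,u^e)=(p,u^e)$, so that $m$-close fields are $\max(m,e)$-close.

Let $(b_\lambda)$ be a lift to $C(k)$ of a $p$-basis of $k$. Let $\bC^\flat$ be the completed algebraic closure of $k((t))$, with $v(t)=1$. The completion of $C(k)[b_\lambda^{1/p^\infty}]$ is $W(k^{1/p^\infty})$. Hence there is a map $\fS\to W(\cO_{\bC^\flat})$ with $b_\lambda\mapsto[\bar b_\lambda]$ and $u\mapsto[t]$, under which $\xi_i$ is primitive of degree one.

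We recall the tilting correspondence (\cite[Section 3]{Sch}, \cite[Section 3.5]{KL}). For a complete algebraically closed extension $\Omega$ of $\bC^\flat$, the ring $W(\cO_\Omega)/(\xi_i)$ is the valuation ring of a complete algebraically closed field $\Omega_i$. The Teichm\"uller map gives a multiplicative surjection $x\mapsto x^{\sharp_i}$ from $\Omega$ to $\Omega_i$ which preserves $v$. For $\Omega=\bC^\flat$ we write $\bC_i$ for $\Omega_i$, and every complete algebraically closed extension of $\bC_i$ is some $\Omega_i$. The field $\bC_i$ is the completed algebraic closure of $K_i$, because the tilt of that closure contains $k$ and $t$. By construction,
\begin{equation}\label{ident}
\cO_{\Omega_1}/\fm^m=W(\cO_\Omega)/(\xi_1,[t]^m)=\cO_{\Omega_2}/\fm^m,
\end{equation}
and $x^{\sharp_1}$ corresponds to $x^{\sharp_2}$. For $\Omega=\bC^\flat$ we denote this $A$-algebra by $R$. Roots of $t$ and $\bar b_\lambda$ give matching roots of $\pi$ and $b_\lambda$ on the two sides.

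\subsection{A comparison theorem}

A \emph{tube} $T$ over $R$ is a finite union of loci, each given by finitely many inequalities $v(f)\geq r$ with $f\in R[X_1,\ldots,X_l]$ and rational $r\leq m$. Lifting the polynomials, we obtain a compact subset $T_i$ of the Berkovich closed unit polydisc $\bD_i$ over $\bC_i$. It has finitely many connected components, and it is stable under translation by $\fm^m$. Since polydiscs are connected, there are natural surjections $T(R)\to\pi_0(T_i)$. For $m\leq e$, the following is essentially \cite[Theorem 3.1]{Ha}.

\begin{thm}\label{comparison}
There is a bijection $\pi_0(T_1)\simeq\pi_0(T_2)$ compatible with the maps from $T(R)$.
\end{thm}
\begin{proof}
Let $\bD$ be the Berkovich spectrum of $\bC^\flat\la X^{1/p^\infty}\ra$. Tilting identifies it homeomorphically with that of $\bC_i\la X^{1/p^\infty}\ra$ (\cite[Theorem 3.3.7]{KL}). We get continuous surjections $q_i:\bD\to\bD_i$, which send the point defined by $x\in\cO_\Omega^l$ to the one defined by $x^{\sharp_i}$. By (\ref{ident}), $q_1^{-1}(T_1)=q_2^{-1}(T_2)$. Call this set $\tilde T$.

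Suppose that two points of $\tilde T$ have the same image under $q_2$. Amalgamate their residue fields over the residue field of this image, and tilt. This represents the points by $x,y\in\cO_\Omega^l$ with $x^{\sharp_2}=y^{\sharp_2}$. Then $x^{\sharp_1}\equiv y^{\sharp_1}\bmod\fm^m$, so these two points lie in a polydisc over $\Omega_1$ which maps into $T_1$. Thus the locally constant map $\tilde T\to\pi_0(T_1)$ is constant on the fibers of $q_2$. A continuous surjection of compact Hausdorff spaces is a quotient map, so we obtain $\pi_0(T_2)\to\pi_0(T_1)$. Symmetry gives its inverse. The compatibility holds because every point of $T(R)$ comes from $\cO_{\bC^\flat}^l$.
\end{proof}

We write $\pi_0(T)$ for this common set.

\section{Ramification of congruent extensions}

\subsection{Review of ramification groups}

Let $\bC$ be the completed algebraic closure of $K$, and $E$ a discretely valued algebraic extension of $K$ with uniformizer $\pi_E$. We apply \cite{AS1} to the completion of $E$, and index all ramification groups by means of $v$.

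Let $L/E$ be a finite separable extension, $x=(x_1,\ldots,x_l)$ generators of $\cO_L$ over $\cO_E$, and $I\subseteq\cO_E[X]$ their ideal of relations. Then $\cF^j_E(L)$ is the set of geometric connected components of $X^j_E(L)=\{v(I)\geq j\}$. Suppose that $x_l$ is a uniformizer and $x_l^{e'}=\pi_Eg(x)$, where $e'$ is the ramification index. Then $\cF^j_{E,\log}(L)$ is defined by adding the inequality $v(X_l^{e'}-\pi_Eg)\geq j+v(\pi_E)$. By \cite[Section 3]{AS1},
\begin{gather}
\cF^j_E(L)=\Hom_E(L,\bC)/G^j_E,\qquad \cF^j_{E,\log}(L)=\Hom_E(L,\bC)/G^j_{E,\log},\label{orbit}\\
G_E^{j+v(\pi_E)}\subseteq G^j_{E,\log}\subseteq G^j_E.\label{sandwich}
\end{gather}
Moreover, $G^j_{E,\log}$ is left continuous in $j$ and is unchanged by finite tame extensions of $E$. The closure of $\bigcup_{j>0}G^j_{E,\log}$ is the wild inertia group. For a perfect residue field, $G^j_{E,\log}=G_E^{j+v(\pi_E)}$ is the classical filtration.

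If $E$ is complete, (\ref{orbit}) also holds for inseparable $L$. In the log case this follows from \cite[Lemma 5.1]{Ha}. In the non-log case, a purely inseparable step of degree $p$ adds one variable $Z$ and one inequality $v(Z^p-a(X))\geq j$. The fibers of the projection are discs, so the set of components does not change.

\subsection{Rescaling around a point}

\begin{thm}\label{congr}
In the situation of Theorem \ref{main1}, we have $\sharp\cF^j_{K_1}(L_1)=\sharp\cF^j_{K_2}(L_2)$ for $j\leq mn/(n-1)$, and $\sharp\cF^j_{K_1,\log}(L_1)=\sharp\cF^j_{K_2,\log}(L_2)$ for $j\leq(m-1)n/(n-1)$.
\end{thm}

Ramification is bounded by $j$ exactly when this number is $n$, so Theorem \ref{main1} follows.

\begin{proof}
Apply Section \ref{seccomp} to $L_1$ and $L_2$. Choose generators $x$ of $\cO_{L_1}$ and of $\cO_{L_2}$ which agree modulo $\fm^m$. By flatness, generators of the ideal of relations modulo $\fm^m$ lift to exact relations on each side, and these lifts generate all relations modulo any power of $\pi$. In the log case, take $g$ for $L_1$ and lift it to the other side. It becomes a valid choice for $L_2$ after a correction by a multiple of $\pi^{m-1}$, which does not change $\pi g$ modulo $\pi^m$. So the two neighborhoods are defined by inequalities $v(f)\geq j$ or $v(f)\geq j+1$, where the polynomials $f$ vanish at $x$ and agree modulo $\fm^m$.

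Put $r=j/n$. On the neighborhood, the characteristic polynomial of each generator has valuation at least $j$. Hence each coordinate is congruent modulo $\fm^r$ to a root of that polynomial. It follows that the part $T_i$ where $v(X-x)\geq r$ is a union of components. Substitute $X=x+\tau Z$, with matching elements $\tau$ of valuation $r$. As $f(x)=0$, the polynomials $f(x+\tau Z)/\tau$ are integral and still agree modulo $\fm^m$. The bounds become $j-r$ and $j+1-r$, and those which occur are at most $m$. Theorem \ref{comparison} gives $\sharp\pi_0(T_1)=\sharp\pi_0(T_2)$.

Let $n_i$ be the number of conjugates of $x$ in $T_i$, counted with multiplicity. Take a linear combination $y$ of the generators, with matching coefficients whose residues are general, so that $v(y'-y)=v(x'-x)$ for all conjugates on both sides. Let $\phi$ be its characteristic polynomial, and write $\phi(y+Z)/Z=\sum_{a<n}c_aZ^a$. Then $n_i-1$ is the largest $a$ at which $v(c_a)+ar$ is minimal. The minimum is at most $(n-1)r\leq m$, so this index depends only on the $c_a$ modulo $\fm^m$. Thus $n_1=n_2$.

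By (\ref{orbit}), all components contain equally many conjugates. Their total number is therefore $n\cdot\sharp\pi_0(T_i)/n_i$.
\end{proof}

\begin{rmk}\label{sharp}
Let $K$ have characteristic $p$ and let $n$ be a power of $p$. The differences of the roots of $X^n+\pi^aX+\pi$ have valuation $a/(n-1)$. So the ramification of the extension it defines is bounded by $j$ exactly when $j>an/(n-1)$. Comparing $a=m$ with a large $a$ shows that Theorem \ref{main1} (1) fails for every $j>mn/(n-1)$.
\end{rmk}

\section{An isomorphism of Galois groups}\label{secGal}

\subsection{Smooth equations}

Let $E$ be a discretely valued algebraic extension of $K$. Let $E'=E(y_\lambda\mid\lambda\in\Lambda)$ be an algebraic extension, with $0\in\Lambda$. The letter $S$ denotes a finite subset of $\Lambda$ containing $0$, and $I_S\subseteq\cO_E[Y_S]$ is the ideal of relations of $y_S$. We assume:
\begin{enumerate}
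\item[(a)] each $\cO_E[y_S]$ is the valuation ring of $E(y_S)$, with uniformizer $y_0$;
\item[(b)] every element of $\cO_E$ is a $p$-th power in $\cO_{E'}/(y_0^2)$.
\end{enumerate}
The next lemma is in the spirit of \cite[Lemma 1.9]{AS2}.

\begin{lem}\label{newton}
Let $L_0/E$ be a finite separable extension. For all large $S$, the field $L=L_0(y_S)$ has the following properties.
\begin{enumerate}
\item We can write $\cO_L=\cO_E[x,y_S]$ so that, modulo any power of $\pi_E$, the ideal $I$ of relations is generated by $I_S$ and a tuple $f$ of elements of $I$. Likewise, $f(X,y_S)$ generates the relations of $\cO_{L_0E'}=\cO_{E'}[x]$.
\item Let $D\subseteq\{v(I_S)\geq r\}$ be an affinoid domain stable under translation by $\fm^r$, where $r>0$. Put $Z_{r'}=\{Y\in D,\ v(f)\geq r'\}$. For $r'\geq r$, the inclusion $Z_{r'}\subseteq Z_r$ is bijective on geometric components, and each point of $Z_r$ is congruent modulo $\fm^r$ to a point of $Z_{r'}$.
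\end{enumerate}
Both assertions remain true if $f$ is changed modulo $I_S$.
\end{lem}
\begin{proof}
Put $L'=L_0E'$. By separability, $\cO_{L'}$ is finite free over $\cO_{E'}$. Choose $x_1,\ldots,x_{l-1}$ generating the residue extension, and a uniformizer $x_l$. For $i<l$, let $\phi_i\in\cO_{E'}[X_1,\ldots,X_i]$ lift the minimal polynomial of $\bar x_i$ over the field generated by the preceding residues. There are relations $f_i=\phi_i-X_lg_i$ and $f_l=X_l^{e'}-y_0g_l$, where $e'$ is the ramification index. The ring $\cO_{E'}[X]/(f,y_0)$ has length at most $[L':E']$ over $\cO_{E'}$, so it equals $\cO_{L'}/(y_0)$. By flatness, $f$ generates the relations modulo any power of $y_0$. Take $S$ so large that $x\in L^l$, that $f$ is defined over $\cO_E[y_S]$, and that $[L:E(y_S)]=[L':E']$. Lift $f$ arbitrarily to $\cO_E[X,Y_S]$. Faithfully flat descent gives (1).

Let $\fn$ be the maximal ideal of $B=\cO_{E'}[X]$ defined by $x$, with residue field $\kappa$. The space $\fn/\fn^2$ has dimension $l+1$ and its quotient by $f$ has dimension one. So the $f_i$ are independent in it. Since $p\in\fn^2$ and $\kappa/\bF_p$ is separable, the map $d:\fn/\fn^2\to\Omega^1_{B/\bZ}\otimes\kappa$ is injective. By (b), elements of $\cO_E$ have zero differential in the target. Hence the Jacobian matrix of $f$ with respect to $(X,Y_S)$ has rank $l$ over $\kappa$. Let $H$ be a polynomial matrix which is its right inverse modulo $I$.

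For $r'\geq r$, the map $z\mapsto z-H(z)f(z)$ sends $Z_{r'}$ into $Z_{r'+r}$. It moves each point of $Z_{r'}$ by an element of $\fm^{r'}$, hence inside a polydisc contained in $Z_{r'}$. Iteration gives (2).
\end{proof}

\subsection{Non-log ramification}

We prove Theorem \ref{main2}. We may assume $m\geq e$, and we use the notation of Subsection \ref{tilt}. Fix an integer $N\geq 1$ prime to $p$ and a rational number $0<j\leq J$, with $N=1$ or $j>1/N$. Put
\[
E_i=K_i(\pi^{1/N}),\qquad y_0=\pi^{1/Np},\qquad y_\lambda=b_\lambda^{1/p}\quad(\lambda\neq0).
\]
These satisfy (a) and (b). Let $D_S$ be the locus where $v(Y_\lambda^p-b_\lambda)\geq j$ for all $\lambda\in S\setminus\{0\}$, and $v(Y_0^p-\omega\pi^{1/N})\geq j$ for some $\omega\in\mu_N$.

\begin{lem}\label{kummer}
The loci $D_S$ over $\bC_1$ and $\bC_2$ come from one tube over $R$.
\end{lem}
\begin{proof}
For $y\in\cO_{\bC_i}$, factorization shows that $v(Y^p-y^p)\geq j$ holds if and only if
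\[
v(Y-\zeta y)\geq\max\bigl(j/p,\ j-e(K_i)-(p-1)v(y)\bigr)
\]
for some $\zeta\in\mu_p(\bC_i)$. This bound is at most $J-e\leq m$, since $J\geq pe/(p-1)$. If $m=e$, the bound is $j/p$ on both sides and $\mu_p$ is trivial modulo $\fm^{J-e}$.

If $m>e$, then $e(K_1)=e(K_2)$, so the bounds again agree. Let $z\in\bC_2$ match a primitive $p$-th root of unity of $\bC_1$. Then $\prod_{\zeta\neq1}(z-\zeta)\in\fm^m$, and at most one factor has valuation greater than $e/(p-1)$. So some factor has valuation at least $m-(p-2)e/(p-1)=J-e$. Thus the two groups $\mu_p$ agree modulo $\fm^{J-e}$. Finally, the groups $\mu_N$ agree in $R$ by Hensel's lemma.
\end{proof}

A \emph{marked tube} is a tube
\[
T=\{(X,Y_S)\mid Y_S\in D_S,\ v(f)\geq\min(j,m)\},
\]
where $f$ is any finite tuple in $A[X,Y_S]$, together with a point $z=(x,y_S)\in T(R)$ such that $f(z)=0$. Let $\cG$ be the group of automorphisms of $R$ generated by $G_{K_1}$ and $G_{K_2}$. By Theorem \ref{comparison}, it acts on $\pi_0(T)$. Let $\cH^{N,j}\subseteq\cG$ be the subgroup which fixes the component $[z]$ for every marked tube.

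\begin{prop}\label{intrinsic}
The subgroup $\cH^{N,j}$ is normal, and the natural map gives an isomorphism $G_{K_i}/G^j_{E_i}\simeq\cG/\cH^{N,j}$.
\end{prop}
\begin{proof}
We drop the index $i$. Take $L$ and $f$ as in Lemma \ref{newton}. Replacing $\pi^{1/N}$ by $Y_0^p$, we may suppose that $f$ has coefficients in $\cO_K$. It then defines a marked tube $(T_L,z_L)$. This is a disjoint union of $N$ pieces, indexed by $\omega$ and permuted transitively by $G_K$. The piece with $\omega=1$ contains $X^j_E(L)$, and equals it if $j\leq m$. If $j>m$, apply Lemma \ref{newton} (2) with $r=m$, as Lemma \ref{kummer} allows. It shows that the piece has the same components as $X^j_E(L)$, and that its points are congruent modulo $\fm^m$ to points of $X^j_E(L)$. By (\ref{orbit}), $G_K$ is transitive on $\pi_0(T_L)$, and the intersection over all $L$ of the stabilizers of $[z_L]$ is $G_E^j$.

Let $(T,z)$ be a marked tube and $g\in G_K$. We claim that for large $L$ there is a polynomial map $\Psi:T_L\to T$ over $\cO_K$ with $\Psi(z_L)=gz$. Lift $z$ to a point whose $X$-coordinates are separable over $K$ and whose $Y$-coordinates are $y_S$. For large $L$, its image under $g$ is $\Psi(z_L)$ for some polynomial map $\Psi$ over $\cO_K$. The equations of $T$ pull back into $I+(\pi^m)$, and $\Psi_\lambda^p-b_\lambda\in I$. There is also a polynomial $\Xi$ such that $\Psi_0^p-\Xi\pi^{1/N}$ and $\Xi^N-1$ lie in $I$. On $X_E^j(L)$, the values of $\Xi$ are congruent modulo $\fm^j$ to elements of $\mu_N$. Hence $\Psi(X^j_E(L))\subseteq T$. Since $T$ is stable under $G_K$ and under translation by $\fm^m$, the claim follows.

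The maps $\Psi$ commute with $\cG$. So an element which fixes all $[z_L]$ fixes all $[gz]$. Thus $G_K$ normalizes $\cH^{N,j}$, and the inverse image of $\cH^{N,j}$ in $G_K$ is $G^j_E$. For $\gamma\in\cG$, consider the closed sets $\{g\in G_K\mid g[z]=\gamma[z]\}$. Finitely many of them have a common element, by the claim and the transitivity on $\pi_0(T_L)$. Compactness gives $\cG=G_K\cH^{N,j}$, which completes the proof.
\end{proof}

We obtain isomorphisms $\Theta_{N,j}:G_{K_1}/G^j_{E_1}\simeq G_{K_2}/G^j_{E_2}$. They are homeomorphisms, because both compact groups inject continuously into $\prod_{(T,z)}\pi_0(T)$ with the same image.

\subsection{Log ramification}

Suppose $N\mid N'$ and $j\leq j'$. Substituting $Y_0^{N'/N}$ for $Y_0$ turns a marked tube for $(N,j)$ into one for $(N',j')$ which maps to it. Hence $\cH^{N',j'}\subseteq\cH^{N,j}$, and the $\Theta_{N,j}$ are compatible. By (\ref{sandwich}), tame invariance and left continuity,
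\[
\bigcap_NG^j_{K_i(\pi^{1/N})}=G^j_{K_i,\log}.
\]
Therefore $\Theta=\varprojlim_N\Theta_{N,J}$ is an isomorphism preserving the log filtrations. It induces every $\Theta_{1,j}$, so it also preserves the non-log filtrations. This proves Theorem \ref{main2}. \qed

\begin{rmk}\label{charp}
Let $K_2=k((t))$ and $\xi_2=p$. Then $G_{K_2}$ acts on $W(\cO_{\bC^\flat})$ fixing $\fS$, and hence on $\bC_1$ fixing $K_1$. The resulting map $G_{K_2}\to G_{K_1}$ is compatible with the actions on $R$, so it induces $\Theta^{-1}$.
\end{rmk}

\section{Recovering truncated rings from ramification}\label{secrec}

In this section $E$ is a discretely valued separable algebraic extension of the maximal unramified extension $K^{\mathrm{nr}}$, and $F=E^{\mathrm t}$ is its maximal tame extension. The value group $\Gamma_F$ is dense. We write $P_F=G_F$, which is a pro-$p$ group, and $P_F^r=G^r_{E,\log}$. Let $P_F^{r+}$ be the closure of $\bigcup_{r'>r}P_F^{r'}$.

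Let $\gr F$ be the graded ring of the valuation and $\bar a$ the leading term of $a$. A \emph{$p$-basis} of $\gr F$ is a family of homogeneous elements whose monomials with exponents less than $p$ form a basis over $(\gr F)^p$. An example is $\bar\pi_E$ together with a $p$-basis of the residue field.

\subsection{Characters of order $p$}\label{chars}

The conductor of $\chi\in H^1(P_F,\bF_p)$ is the least $r$ with $\chi(P_F^{r+})=0$. Let $\fil_r$ be the group of characters of conductor at most $r$. If $\chi\neq0$, its field contains an element $y$ with $\bar y\notin\gr F$, and
\begin{equation}\label{cond}
\text{the conductor of $\chi$ is }p\,v(gy/y-1)\in\Gamma_F,\text{ where }\chi(g)\neq0.
\end{equation}
Indeed, over a large tame extension of $E$, some $ay^i$ with $0<i<p$ is a unit or a uniformizer and generates the ring of integers. For such a generator $y'$, the neighborhood $X^r_E$ is connected exactly when $r\leq p\,v(gy'-y')$. Now let $v(\pi_E)\to0$ in (\ref{sandwich}).

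Suppose that $K$ has characteristic zero, and put $e^*(K)=pe(K)/(p-1)$. A non-trivial Kummer class is represented either by $b$ with $\bar b\notin(\gr F)^p$, or by $1+a$ with $0<v(a)<e^*(K)$ and $\bar a\notin(\gr F)^p$. By (\ref{cond}), the conductor is $e^*(K)$ in the first case and $e^*(K)-v(a)$ in the second.

In any characteristic, for $v(a)>-e(K)$ let $[a]$ be the Artin--Schreier character of $x^p-x=a$. It is defined by $v(gx-x-[a](g))>0$ and is additive in $a$. For $0<n<e(K)$, we have $\fil_n=\{[a]\mid v(a)\geq-n\}$, and $a$ can be taken in $E$ if the character extends to $G_E$. For $v(a)\geq -n$ and $r\geq n/p$,
\begin{equation}\label{AS}
[a]\in\fil_r\iff a\in F^p+\fm^{-r}.
\end{equation}
In characteristic $p$ these facts follow from (\ref{cond}) by removing $p$-th powers from $a$.

In characteristic zero, apply Theorem \ref{main2} to $\hat E$ and $E^\flat=k_E((t))$, and put $F^\flat=(E^\flat)^{\mathrm t}$. This identifies the filtered Galois groups up to level $e(K)$. The map $\sharp$ identifies $F^{\flat\times}/U^{e(K)}$ with $F^\times/U^{e(K)}$, and it is additive to relative precision $e(K)$. By Remark \ref{charp}, it therefore matches the characters $[a]$. \emph{Thus statements about these characters below level $e(K)$ reduce to the case $E=k((t))$.}

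By (\ref{AS}), the rule $\lambda\cdot[a]=[\lambda^pa]$ makes $\fil_n/\fil_{n/p}$ an $\cO_F$-module, in which $\lambda$ lowers conductors by $p\,v(\lambda)$.

\subsection{Cup products}

Assume for now that $E=k((t))$. Put $b_0=t$, and let the other $b_\lambda$ be a $p$-basis of $k$. Every element of $F$ is a convergent orthogonal sum of elements of the spaces $F_\nu=F^pb^\nu$, where $\nu$ runs over $\bF_p^{(\Lambda)}$. Let $\partial_\lambda$ be the derivation which acts on $F_\nu$ by $\nu_\lambda$, extended to separable extensions. Put $da=(\partial_\lambda a)_\lambda$ and $v(da)=\min_\lambda v(\partial_\lambda a)$. The quotient $Q$ of the space of continuous log forms by $dF$ has an orthogonal decomposition with terms
\[
Q_\nu=F_\nu\otimes_{\bF_p}(\bF_p^{(\Lambda)}/\bF_p\nu).
\]
Let $\la a,a'\ra\in Q$ be the class of $a'da$. This pairing is $F^p$-bilinear and skew-symmetric. For $a\in F_\nu$ and $a'\in F_{\nu'}$, it equals $aa'\otimes\nu\in Q_{\nu+\nu'}$.

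\begin{lem}\label{deriv}
Let $L/F$ be a finite Galois extension fixed by $P_F^{n+}$. Let $h\in L$ satisfy $v(h)\geq-H$ with $H>0$, and let $r\geq H/p+n$. Then $[h]$ vanishes on $P_F^{r+}$ if and only if $v(dh)\geq-r$.
\end{lem}
\begin{proof}
Enlarge $E$ tamely so that the data are defined over $E$ and $\ve=v(t)$ is small. We use two results of Saito \cite{Sa}. First, there is a tangentially dominant extension $E'=k'((t))$ of $E$ with $k'$ perfect, in which $b_\lambda=v_\lambda+w_\lambda t$ for $\lambda\neq0$; here $v_\lambda,w_\lambda\in k'$, and the $w_\lambda$ are algebraically independent over $k$ (proof of Proposition 1.1.10 there). Second, for such an extension, $G^{r'}_{E'}$ maps onto $G_E^{r'}$ for $r'>\ve$ (the corollary stated in its introduction).

The extension $LE'/E'$ is classical. Let $\delta\leq n$ be the valuation of its log different. Its Herbrand function is $r'-\delta$ for $r'\geq n$, and $\delta=v(d\log t/d\log t')$ for a uniformizer $t'$ of $LE'$. By (\ref{AS}) for $LE'$, if $r'\geq H/p+n$, then $[h]$ vanishes on $G^{r'+}_{E',\log}$ exactly when $v(t\,dh/dt)\geq-r'$. Now
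\[
t\,dh/dt=\partial_0h+\sum_{\lambda\neq0}tw_\lambda b_\lambda^{-1}\partial_\lambda h.
\]
By the independence of the $w_\lambda$, its valuation is within $\ve$ of $v(dh)$. Let $\ve\to0$ and use (\ref{sandwich}).
\end{proof}

\begin{lem}\label{cup}
Let $N\geq2n>0$ and $N+n/p\leq r\leq N+n$. For finitely many $a_i\in\fm_F^{-n}$ and $a_i'\in\fm_F^{-N}$,
\[
\sum[a_i']\cup[a_i]=0\text{ in }H^2(P_F/P_F^{r+},\bF_p)\iff v\Bigl(\sum\la a_i,a_i'\ra\Bigr)\geq-r.
\]
\end{lem}
\begin{proof}
Let $x_i^p-x_i=a_i$ and $x_i'^p-x_i'=a_i'$. For $a_0\in F$, put $h=\sum x_ia_i'+a_0$ and take $z$ with $z^p-z=h$. The function $f(g)=gz-z-\sum[a_i](g)x_i'$ has values in $\bF_p$ and satisfies
\[
f(gg')=f(g)+f(g')+\sum[a_i'](g)[a_i](g').
\]
Varying $a_0$ gives all continuous solutions of this equation. So the cup product vanishes if and only if $[h]$ vanishes on $P_F^{r+}$ for some $a_0$.

We have $dh=\sum x_ida_i'-\sum a_i'da_i+da_0$, and the first sum has valuation at least $-r$. Apply Lemma \ref{deriv} with $L=F(x_i)_i$ and $H=N+n$. It shows first that $[\sum x_ia_i']$ vanishes on $P_F^{(N+n)+}$, so we need only consider $a_0\in\fm^{-N-n}$. It then shows that the condition on $a_0$ is $v(da_0-\sum a_i'da_i)\geq-r$, as required.
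\end{proof}

We return to arbitrary characteristic. Let $F_i=E_i^{\mathrm t}$ be fields as above over $K_i$. Let $\sigma:P_{F_1}/P^h_{F_1}\simeq P_{F_2}/P^h_{F_2}$ be a filtered isomorphism, where $0<h\leq e$. We also write $\sigma$ for the induced map on characters.

\begin{prop}\label{ring}
Let $0<3n<h$ and $\delta=n/4$. There is a unique ring isomorphism $\rho:\cO_{F_1}/\fm^{\delta/p}\to\cO_{F_2}/\fm^{\delta/p}$ for which $\sigma$ is semilinear on $\fil_n/\fil_{n-\delta}$. It preserves valuations.
\end{prop}
\begin{proof}
We may work in characteristic $p$. Put $V=\fil_n/\fil_{n/2}$, $V'=\fil_{2n}/\fil_{3n/2}$ and $r=5n/2$. The pairing $\la\ ,\ \ra$ maps $V\times V'$ to the quotient of $Q$ by the elements of valuation at least $-r$. Let $W$ be the span of its values. By Lemma \ref{cup}, $\sigma$ identifies the triples $(V,V',W)$ and their pairings on the two sides.

Let $\lambda\in\cO_{F_1}$. Transporting multiplication by $\lambda^p$, we get additive endomorphisms $u,u',w$ on the side of $F_2$ with
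\[
\la ua,a'\ra=\la a,u'a'\ra=w\la a,a'\ra.
\]
The second equality shows that $w$ is $\cO_{F_2}^p$-linear. Decompose $V=\bigoplus_{\nu\neq0}V_\nu$, and likewise $V'$. Take $a\in V_\nu$ and $a'\in V'_{-\nu'}$. The components in $Q_0$ of the first equality are
\[
(ua)_{\nu'}a'\otimes\nu'=a(u'a')_{-\nu}\otimes\nu.
\]
If $\nu$ and $\nu'$ are independent, both sides vanish. As the valuations of each $F_\nu$ are dense, we get $(ua)_{\nu'}=0$ and $(u'a')_{-\nu}=0$. So for every line $\ell\subseteq\bF_p^{(\Lambda)}$, the maps $u$ and $u'$ preserve $V_\ell=\bigoplus_{\nu\in\ell}V_\nu$ and $V'_\ell$.

The span $W_\ell$ of $\la V_\ell,V_\ell'\ra$ is thus stable under $w$. It is a submodule of $(F_2^p/F_2^p\cap\fm^{-r})\otimes\ell$. Choose $z\in W_\ell$ with $v(z)\leq-3n+\delta$. Comparing annihilators gives $wz=\mu_\ell^pz$ with $\mu_\ell\in\cO_{F_2}$. Every element of $W_\ell$ is carried into $\cO_{F_2}^pz$ by a scalar of valuation at most $\delta$. Hence the values of $w-\mu_\ell^p$ on $W_\ell$ have valuation at least $-3n+\delta$. Pairing again, we see that $u$ is multiplication by $\mu_\ell^p$ on $V_\ell$ modulo $\fil_{n-\delta}$, and so is $u'$ on $V'_\ell$ modulo $\fil_{2n-\delta}$.

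If $a\in F_\nu$ and $a'\in F_{\nu'}$ with $\nu,\nu'$ independent, then $v\la a,a'\ra=v(aa')$. So all the $\mu_\ell^p$ are congruent modulo $\fm^\delta$. Thus $u$ acts on $\fil_n/\fil_{n-\delta}$ through an element of $\cO_{F_2}/\fm^{\delta/p}$. This ring acts faithfully, so we obtain a ring homomorphism $\rho$, and symmetry gives its inverse. It preserves valuations because $\sigma$ preserves conductors.
\end{proof}

\subsection{Extensions with a Herbrand function}

\begin{dfn}
An extension $E'/E$ is a \emph{layer of conductor $c_0$}, where $0<c_0<e(K)$, if it is generated by roots of equations $x_\lambda^p-x_\lambda=a_\lambda$ such that $v(a_\lambda)=-c_0$ and $(\bar a_\lambda)_{\lambda\in\Lambda}$ is a $p$-basis of $\gr E$.
\end{dfn}

A layer has ramification index $p$, but it may have infinite degree. Necessarily $c_0\notin p\Gamma_F$. Conversely, any $a\in E$ with $v(a)=-c_0\notin p\Gamma_F$ belongs to such a family: take $a$ and its products with lifts of a $p$-basis of the residue field.

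\begin{prop}\label{herbrand}
Let $E'/E$ be a layer of conductor $c_0$ and $F'=E'^{\mathrm t}$. Put $\psi(r)=\max(r/p,\ r-c_0+c_0/p)$. Then $P_F^r\cap P_{F'}=P_{F'}^{\psi(r)}$.
\end{prop}
\begin{proof}
Enlarge $E$ tamely so that $\ve=v(\pi_E)$ is small. Choose integers $i,l$ such that each $w_\lambda=x_\lambda^i\pi_E^l$ is a uniformizer of $E(x_\lambda)$. Let $\phi_\lambda$ be its Eisenstein polynomial, with constant term $\pi_Eu_\lambda$. The differences of its roots have valuation $(c_0+\ve)/p$.

Fix an index $0$, and put $y_0=w_0$ and $y_\lambda=w_\lambda/w_0$ for $\lambda\neq0$. The $u_\lambda/u_0$ lift a $p$-basis of the residue field, and $y_\lambda^p\equiv u_\lambda/u_0\bmod\fm^{c_0/p}$. So (a) and (b) of Section \ref{secGal} hold. By counting lengths, $I_S$ is generated modulo any power of $\pi_E$ by
\[
\phi_0(Y_0)\quad\text{and}\quad\pi_E^{-1}\bigl(\phi_\lambda(Y_0Y_\lambda)-Y_\lambda^p\phi_0(Y_0)\bigr).
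\]
The locus $v(\phi_\lambda)\geq r$ is the union of the discs $v(Z-w)\geq r'$ around the roots $w$, where $\psi(r)-\ve\leq r'\leq\psi(r)$. Hence the component of $\{v(I_S)\geq r\}$ through $y_S$ contains the polydisc $v(Y-y_S)\geq\psi(r)+\ve$, and it lies in the polydisc $v(Y-y_S)\geq\psi(r)-2\ve$.

Take $L_0$, $L$ and $f$ as in Lemma \ref{newton}. For $r'\leq r$, put
\[
Z(r')=\{v(Y-y_S)\geq r',\ v(f)\geq r\}.
\]
By that lemma, it has the same components as $\{v(Y-y_S)\geq r',\ v(f)\geq r'\}$, which is the product of $X^{r'}_{E'}(L_0E')$ and a polydisc. Now $X^r_E(L)$ contains $Z(\psi(r)+\ve)$, and its component through $(x,y_S)$ lies in $Z(\psi(r)-2\ve)$. Varying $L_0$, we get
\[
G_{E'}^{\psi(r)+\ve}\subseteq G^r_E\cap G_{E'}\subseteq G_{E'}^{\psi(r)-2\ve}.
\]
Let $\ve\to0$, and use (\ref{sandwich}) and left continuity.
\end{proof}

\begin{lem}\label{recognize}
Suppose $\Gamma_{F_1}=\Gamma_{F_2}$, and that $\sigma$ comes from an isomorphism $G_{E_1}/P^h_{F_1}\simeq G_{E_2}/P^h_{F_2}$. Then $\sigma$ carries layers of conductor $c_0<h$ over $E_1$ to such layers over $E_2$.
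\end{lem}
\begin{proof}
We may work in characteristic $p$. Call a character $[a']$ of conductor $c_0$, with $v(a')=-c_0$, \emph{dependent} on such characters $[a'_i]$ if $d\bar a'$ is a $\gr F$-linear combination of the $d\bar a_i'$. As $c_0\in\Gamma_F\setminus p\Gamma_F$, a layer is given by a maximal independent family of characters, all of which extend to $G_E$. It suffices to show that $\sigma$ preserves dependence.

Choose $0<n\leq c_0/2$ with $c_0+n<h$ and $c_0+n\in p\Gamma_F$. We claim that dependence is equivalent to the following condition: for every $a\in\fm^{-n}$ there are $a_i\in\fm^{-n}$ with
\[
v\Bigl(\la a,a'\ra-\sum\la a_i,a_i'\ra\Bigr)>-c_0-n.
\]
This condition is preserved by $\sigma$, by Lemma \ref{cup}. Since $\la a,a'\ra$ is the class of $-a\,da'$, dependence implies it. Conversely, suppose that $[a']$ is not dependent. Choose a $p$-basis which contains $\bar a'$ and a maximal independent subset of the $\bar a_i'$. Take $a=\tau^pa'^{p-1}$ of valuation $-n$. For the decomposition attached to this $p$-basis, the leading term of $a\,da'$ has a non-zero coefficient of $d\log\bar a'$ in the component $\nu=0$. Exact forms and multiples of the $d\bar a_i'$ have none. So the condition fails.
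\end{proof}

\subsection{An equivariant isomorphism}

From now on, let
\[
\sigma:G_{K_1}/G^j_{K_1,\log}\simeq G_{K_2}/G^j_{K_2,\log}
\]
be an isomorphism preserving the log filtrations. It preserves the wild inertia groups. Apply Proposition \ref{ring} to $F_i=K_i^{\mathrm t}$. By uniqueness, $\rho$ is equivariant, and so is the induced isomorphism of separably closed residue fields. Hence \emph{$\sigma$ preserves the inertia groups and induces an isomorphism of the residue fields of $K_1$ and $K_2$.}

\begin{prop}\label{big}
Suppose $e(K_1)=e(K_2)$. Let $0<c<j$ be rational, and let $\tilde K_i$ be the fixed field of $G^c_{K_i,\log}$. For some $0<s<e$, there is a $\sigma$-equivariant ring isomorphism
\[
\rho:\cO_{\tilde K_1}/\fm^s\simeq\cO_{\tilde K_2}/\fm^s
\]
which preserves valuations and extends the above isomorphism of residue fields.
\end{prop}
\begin{proof}
Write $P^r=G^r_{K_1,\log}$. Consider fields $E$ obtained from $K_1^{\mathrm{nr}}$ by finitely many steps, each a finite tame extension or a layer. Let $\psi_E$ be the composite of the functions of Proposition \ref{herbrand}. We require each layer over an intermediate field $E'$ to have conductor less than $\min(e,\psi_{E'}(c))$, and then call $E$ \emph{admissible}. For such a field, $F=E^{\mathrm t}$ lies in $\tilde K_1$, and
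\begin{equation}\label{shift}
P^r=P_F^{\psi_E(c)+r-c}\qquad(r\geq c).
\end{equation}
By Proposition \ref{herbrand}, Lemma \ref{recognize} and induction, $\sigma$ carries $E$ to an admissible field over $K_2$ with the same function $\psi_E$, and it respects the filtrations of these fields up to level $\psi_E(j)>j-c$. Fix $n$ with $0<3n<\min(e,j-c)$ and put $\delta=n/4$. Proposition \ref{ring} gives an isomorphism $\rho_F$ for each admissible $E$.

Every finite extension $L$ of $K_1$ in $\tilde K_1$ lies in some such $F$. Indeed, if $L\not\subseteq F$, then $LF/F$ contains the field of a character $\chi$ of order $p$, with conductor $N<\psi_E(c)$. A layer of conductor $c_0<\min(e,N)$ is allowed. It replaces $N$ by $N-c_0+c_0/p$, which is not divisible by $p$ in the new value group. After finitely many such steps $N<e$, and then $\chi$ belongs to an allowed layer. We conclude by induction on $[LF:F]$. Repeated layers also make $\psi_E(c)$ as small as we wish.

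It remains to glue the $\rho_F$. Choose an admissible $E_0$ with $\eta=\psi_{E_0}(c)\leq\delta/4$. Choose $a\in E_0^{\mathrm t}$ such that $[a]$ has conductor $n_0=-v(a)\in[n-\delta/4,n]$. Write $\sigma[a]=[a']$ with $v(a')=-n_0$. Fix a finite Galois extension $L_1/K_1$ in $\tilde K_1$ which contains $a$, and whose counterpart over $K_2$ contains $a'$.

Let $E$ be admissible with $F\supseteq L_1$. By (\ref{shift}), the conductor of $[a]$ over $F$ is $n_F=n_0-\eta+\psi_E(c)$. This is at most $n_0$, so $\psi_E(c)\leq\eta$, and it is at least $n-\delta/2$. Put $r_0=c+n_0-\eta-\delta/2$ and $s=\delta/(2p)$. Then $P^{r_0+}=P_F^{(n_F-\delta/2)+}$. By (\ref{AS}), the additive map
\[
\lambda\longmapsto[\lambda^pa]\big|_{P^{r_0+}}
\]
has kernel $\fm^s$ on each $\cO_F$, and hence on $\cO_{\tilde K_1}$. The same holds for $a'$ on $\cO_{\tilde K_2}$. Over $F$, the characters $\sigma[a]$ and $[a']$ differ by one of conductor at most $\eta$. So semilinearity gives
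\[
\sigma[\lambda^pa]=[\rho_F(\lambda)^pa']\quad\text{on }G^{r_0+}_{K_2,\log}.
\]
Thus $\rho_F(\lambda)$ modulo $\fm^s$ does not depend on $F\supseteq L_1(\lambda)$. This defines the isomorphism $\rho$. It is equivariant because $\rho_{gF}\circ g=\sigma(g)\circ\rho_F$, by uniqueness.

Finally, for a layer $F'/F$, restriction is linear and non-zero on $\fil_{n'}/\fil_{n'-\delta'}$ when its conductor is small compared with $\delta'$. For a general layer of conductor $c_0$ and $n'<c_0/p$, we have $\lambda^pa\equiv(\mu^px)^p$ modulo integers, where $\mu,x\in F'$ are approximate $p$-th roots of $\lambda,a$. So restriction takes $\lambda\cdot[a]$ to $\mu\cdot[x]$. Now the residue map of $\rho_F$ does not depend on the scale $n'$: the proof of Proposition \ref{ring} applies with $V'=\fil_N/\fil_{N-n/2}$ for any $2n\leq N<h-n$, and gives the same scalar on $V$ and $V'$. Taking $n'$ small, we see that $\rho_{F'}(\mu)^p$ and $\rho_F(\lambda)$ have the same residue. This proves the last assertion.
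\end{proof}

\section{The converse theorem}\label{secconv}

\subsection{Almost invariant elements}

For finite residue fields, part (1) below is due to Le Borgne (\cite{LB}), and we follow his use of a Kummer tower.

\begin{lem}\label{ax}
Let $K$ have characteristic zero, $F=K^{\mathrm t}$ and $x\in\bar K$.
\begin{enumerate}
\item If $v(gx-x)\geq A$ for all $g\in P_F$, then $x\in F+\fm^r$ for every $r<A-e(K)/(p-1)$. If the inequality holds on $G_K$, then $x\in K+\fm^r$.
\item Let $\chi\in H^1(P_F,\bF_p)$ have conductor $e^*(K)$, and let $\kappa\in F^\times$. Then $v(gx-x-\chi(g)\kappa)>v(\kappa)$ cannot hold for all $g\in P_F$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose elements $b_\lambda$ of a finite tame extension of $K$ whose leading terms form a $p$-basis of $\gr F$. Let $\chi_\lambda$ be their Kummer characters modulo $p$. In (2), we can arrange that $\chi=\chi_0$, by Subsection \ref{chars}. Put $F_k=F(b_\lambda^{1/p^k})_\lambda$ and $F_\infty=\bigcup F_k$. Then $\gr F_k=(\gr F)^{1/p^k}$, and the completion of $F_\infty$ is perfectoid.

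By almost purity (\cite[Proposition 5.23]{Sch}), every finite extension of $F_\infty$ contains an element $z$ of trace one with $v(z)\geq-\ve$, for any $\ve>0$. If $x$ is invariant under $G_{F_\infty}$ modulo $\fm^{A'}$, then $\mathrm{Tr}(zx)\equiv x\bmod\fm^{A'-\ve}$. In (1) we may take $A'=A$, and in (2) some $A'>v(\kappa)$. So we may assume $x\in F_\infty$.

Write $x=x_0+\sum_{k\geq1}\sum_{\nu\neq0}x_{k,\nu}$, where $x_0\in F$, the entries of $\nu$ lie in $\{0,\ldots,p-1\}$, and $x_{k,\nu}\in F_{k-1}b^{\nu/p^k}$. Suppose $x\neq x_0$. Put $\ve_k=v(\zeta_{p^k}-1)$ and $A_0=\min(v(x_{k,\nu})+\ve_k)$. Elements of $P_F$ move those of $F_{k-1}^\times$ by factors in $U^{r'}$ with $r'>\ve_k$. Hence, modulo terms of valuation greater than $A_0$,
\[
gx-x\equiv\sum_{k,\nu}\Bigl(\sum_\lambda\nu_\lambda\chi_\lambda(g)\Bigr)(\zeta_{p^k}-1)x_{k,\nu}.
\]
The leading term of $\zeta_{p^k}-1$ is the $p^{k-1}$-th root of that of $\zeta_p-1\in F$, so it lies in $\gr F_{k-1}$. The subspaces $\gr F$ and $(\gr F_{k-1})\bar b^{\nu/p^k}$ are independent, and so are the characters $\chi_\lambda$. Therefore, for some $g$, the element $gx-x$ has valuation $A_0$ and its leading term is not in $\gr F$. This proves (2). It also gives $A\leq A_0\leq v(x-x_0)+\ve_1$, which is the first part of (1). For the second part, take a trace again: a finite tame extension contains an integral element of trace one.
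\end{proof}

\subsection{Proof of Theorem \ref{main3}}

The implication (1)$\Rightarrow$(2) is Theorem \ref{main2} if $e<\infty$. If $e=\infty$, then (1) implies $K_1\simeq K_2$.

Let $\sigma$ be as in (2). We know that the residue fields are isomorphic. If $j\leq pe/(p-1)$, then $m\leq e$ and (1) follows from Subsection \ref{tilt}. So assume $j>pe/(p-1)$. The conductors of the characters of order $p$ of $P_{K_i^{\mathrm t}}$ are dense in $(0,pe(K_i)/(p-1)]$ and do not exceed its endpoint. Hence $e(K_1)=e(K_2)=e$, and $m>e$. Choose $d\in\bZ_{(p)}$ and rational numbers $c,\mu$ with
\[
m-1<\mu<d-e/(p-1),\qquad d<c<j.
\]
Then $d>pe/(p-1)$. Take $\rho$ and $s$ from Proposition \ref{big}, and put $F_i=K_i^{\mathrm t}$.

\smallskip
\noindent\emph{Step 1: approximate roots.}
Put $\ve=(c-d)/2$. Choose a power $q$ of $p$ so large that $m/q\leq s/2$, that $(U^{s/2})^q\subseteq U^d$, and that $v\binom qi+(i-1)\ve>c$ for $1\leq i\leq q$. We claim that for every $b\in\cO_{K_1}$ with $v(b)\leq m$ there is $\varpi_b\in\tilde K_1$ with $\varpi_b^q\in bU^d$. Auxiliary extensions of this kind were introduced by Abrashkin (\cite{Ab1}).

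Write $b=\beta^N$ with $\beta\in F_1$, $p\nmid N$ and $v(\beta)<\ve$. Take $\tau\in F_1$ with $v(\tau)=d$, and a root $x$ of $\phi=X^q-\beta(1+\tau X)$. By the choice of $q$, we have $v(\phi'(x))=d+v(\beta)<c-\ve$, and $v(x'-x)<\ve$ for every other root $x'$. So the component of $\{v(\phi)\geq c\}$ through $x$ contains no other root. By (\ref{orbit}) and (\ref{sandwich}), $G^c_{K_1,\log}$ fixes $x$, and $\varpi_b=x^N$ proves the claim.

Fix these elements. Define $b'\in\tilde K_2$ to be the $q$-th power of a lift of $\rho(\varpi_b)$. It is well defined modulo $U^d$, and $v(b')=v(b)$.

\smallskip
\noindent\emph{Step 2: a map of tilts.}
Fix a finite set $\Sigma$ of such elements $b$, containing $p$ and a uniformizer $\pi$. Let $L/K_1$ be a finite Galois extension in $\tilde K_1$ which contains the $\varpi_b$ for $b\in\Sigma$ and has $v(\pi_L)<s$. By Subsection \ref{tilt}, the tilt $\bC_1^\flat$ is the completed algebraic closure of a field $k_L((t))$ such that $k_L[[t]]$ and $\cO_L$ have the same image in $\cO_{\bC_1^\flat}/\fm^s=\cO_{\bC_1}/\fm^s$. As $k_L$ is formally smooth over $\bF_p$, the map $\rho$ lifts to $k_L[[t]]\to\cO_{\bC_2^\flat}$. Extend it to an isometric embedding $\alpha:\bC_1^\flat\to\bC_2^\flat$, and let
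\[
\theta':W(\cO_{\bC_1^\flat})\to\cO_{\bC_2},\qquad[x]\mapsto\alpha(x)^\sharp,
\]
be the induced ring homomorphism. Let $\uz=(1,\zeta_p,\zeta_{p^2},\ldots)\in\bC_1^\flat$, and put $\eta=\alpha(\uz)^\sharp$.

Every $y\in U^d$ in $\bC_1$ is $z^\sharp$ for some $z$ with $\alpha(z)^\sharp\in U^d$. To see this, put $\psi(r)=\max(r/p,r-e)$. An element of $U^r$ has a $p$-th root in $U^{\psi(r)}$, and $(U^{\psi(r)})^p\subseteq U^r$. Choose successive roots of $y$ in this way to define $z$. For large $k$ we have $\psi^k(d)<e$, so $z^{1/p^k}\in U^{\psi^k(d)}$. This property is kept by $\alpha$ and by $\sharp$, which proves the assertion.

For $b\in\Sigma$, choose $\varpi_b^\flat$ with $(\varpi_b^\flat)^\sharp=\varpi_b$, and put $\underline b=(\varpi_b^\flat)^q$. The equivariance of $\rho$ gives $\sigma(g)b'\in\alpha(g\underline b)^\sharp U^d$ for $g\in G_{K_1}$. On the other hand, $(g\underline b/\underline b)^\sharp\in U^d$. So $g\underline b/\underline b=\uz^{a_b(g)}z$, with $a_b(g)\in\bZ_p$ and $z$ as in the preceding paragraph. We conclude that
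\begin{equation}\label{cocycle}
\sigma(g)b'/b'\in\eta^{a_b(g)}U^d.
\end{equation}
Moreover, $\varpi_\pi^{q/p}$ is congruent to a $p$-th root of $\pi$ modulo $U^{d-e}$, and $d-e>e/(p-1)$. Hence $a_\pi$ modulo $p$ is, on $P_{F_1}$, the Kummer character $\chi_\pi$. Its conductor is $pe/(p-1)$.

\smallskip
\noindent\emph{Step 3: we have $v(\eta-1)\geq d$.}
The kernel of $W(\cO_{\bC_1^\flat})\to\cO_{\bC_1}$ is generated by $\xi=([\uz]-1)/([\uz^{1/p}]-1)$. Thus
\begin{equation}\label{eta}
\eta-1=\theta'(\xi)\,\theta'([\uz^{1/p}]-1).
\end{equation}
By Step 2 we can choose $p^\flat\in\bC_1^\flat$ with $(p^\flat)^\sharp=p$ and $\alpha(p^\flat)^\sharp\in p'U^d$. Then $\xi$ is $p-[p^\flat]$ times a unit with residue $1$. In particular, $r=v(\theta'(\xi))\geq e$.

The element $[\uz^{1/p}]-1-[\uz^{1/p}-1]$ is $p$ times an element with residue $0$. So the last factor in (\ref{eta}) has the same leading term as $\alpha(\uz^{1/p}-1)^\sharp$. Its valuation is $e/(p-1)$, and the $(p-1)$-th power of its leading term is $-\overline{p'}$. Thus $v(\eta-1)=r+e/(p-1)$.

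Suppose $v(\eta-1)<d$. By (\ref{cocycle}) and Lemma \ref{ax} (1), each $b'$ with $b\in\Sigma$ lies in $F_2^\times U^{r'}$ for all $r'<r$. Hence $\overline{\pi'}$ and $\overline{p'}$ lie in $\gr F_2$, and $p-\alpha(p^\flat)^\sharp$ is congruent to an element of $F_2$ modulo terms of valuation greater than $r$. As $\gr F_2$ is closed under $(p-1)$-th roots of homogeneous elements, both factors in (\ref{eta}) have their leading terms in $\gr F_2$.

Choose $\kappa\in F_2$ with the same leading term as $\pi'(\eta-1)$. For $g\in P_{F_2}$, formula (\ref{cocycle}) now gives
\[
v\bigl(g\pi'-\pi'-(\sigma\chi_\pi)(g)\kappa\bigr)>v(\kappa).
\]
Since $\sigma\chi_\pi$ has conductor $pe/(p-1)$, this contradicts Lemma \ref{ax} (2).

\smallskip
\noindent\emph{Step 4: conclusion.}
We now have $v(\theta'(\xi))\geq d-e/(p-1)>\mu$. So $\theta'$ induces a ring homomorphism $\cO_{\bC_1}\to\cO_{\bC_2}/\fm^\mu$, which sends each $b\in\Sigma$ to $b'$ and kills $\fm^\mu$. The elements $b'$ do not depend on $\Sigma$, and $\Sigma$ is arbitrary. Hence $b\mapsto b'$ defines an injective ring homomorphism
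\[
\cO_{K_1}/\fm^m\longrightarrow\cO_{\bC_2}/\fm^\mu.
\]
By (\ref{cocycle}) and Step 3, each $b'$ is invariant under $G_{K_2}$ modulo $\fm^d$. Lemma \ref{ax} (1) shows that the image lies in $\cO_{K_2}/\fm^m$. The map sends $\pi$ to a uniformizer. On residue fields it is induced by $\rho$, and so it is bijective there. It is therefore an isomorphism $\cO_{K_1}/\fm^m\simeq\cO_{K_2}/\fm^m$. \qed

\end{document}
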